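# When do filtered colimits and geometric realizations generate sifted colimits?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ∞-category with finite coproducts, sifted colimits are generated by filtered colimits and geometric realizations. We show that this is false in general, even in the presence of finite limits. Thus Chen's theorem on sifted colimits in categories with pullbacks fails for ∞-categories. We prove that generation does hold given pullbacks and limits of towers, and in $n$-categories with finite limits for every finite $n$. We also answer the corresponding question of Adámek, Dostál and Velebil for poset-enriched categories.

## 1. Introduction

Call a colimit in an ∞-category *basic* if it is filtered or a geometric realization, that is, indexed by $\Delta^{op}$. Basic colimits are sifted. We consider two converse questions.

* **(E)** If $\mathcal D$ has basic colimits, does it have all sifted colimits?
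* **(P)** If $\mathcal D$ has sifted colimits and $F:\mathcal D\to\mathcal E$ preserves basic colimits, does $F$ preserve sifted colimits?

Unless stated otherwise, "sifted" is meant in the ∞-categorical sense, even for an ordinary indexing category.

### Previous results

Both answers are positive if $\mathcal D$ has finite coproducts, by work of Joyal [Jo, 33.24] and Lurie [HTT, 5.5.8.14–17]. Rezk [Re] showed that positive answers for all $\mathcal D$ amount to the sifted ∞-categories being the *regular closure* of the filtered ones and $\Delta^{op}$. He raised the general problem of computing regular closures. To our knowledge, (E) and (P) have remained open without coproducts.

More is known for the ordinary analogue, with 1-categorical siftedness and reflexive coequalizers.

* The answers are positive given finite coproducts [AR01], all limits [ARV01], or merely pullbacks (Chen [Ch]).
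* They are negative in general [ARV10]. This does not decide (E) or (P): the indexing category used there, two reflexive pairs with a common codomain, is not sifted as an ∞-category.
* Kawase [Ka] recently showed that ordinary sifted completions need not be finitely accessible.

Adámek, Dostál and Velebil ask whether the poset-enriched decomposition into filtered colimits and reflexive coinserters holds for categories with pullbacks [ADV, Open Problem 4.18(1)].

### New results

Let $k=\mathbb F_2$, and let $\mathrm{Mod}_k$ be its derived ∞-category.

**Theorem A.** *Both (E) and (P) fail, even in the presence of finite limits. There is a countable category $J$, with $J^{op}$ sifted, such that:*

1. *There are an ordinary category $\mathcal D$ with finite limits and all connected colimits, and a functor $F:\mathcal D\to\mathrm{Mod}_k$ that preserves basic colimits but not $J^{op}$-indexed colimits.*
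2. *There is an ∞-category with finite limits and basic colimits in which some $J^{op}$-indexed diagram has no colimit.*

**Theorem B.** *Let $\mathcal D$ be an ∞-category with pullbacks, limits of towers and basic colimits. Then $\mathcal D$ has sifted colimits, and every functor on $\mathcal D$ that preserves basic colimits preserves sifted colimits.*

An *$n$-category* here is an ∞-category with $(n-1)$-truncated mapping spaces.

**Theorem C.** *Let $1\le n<\infty$, and let $\mathcal D$ be an $n$-category with finite limits and basic colimits. Then $\mathcal D$ has sifted colimits. Every functor from $\mathcal D$ to an $n$-category that preserves basic colimits preserves sifted colimits.*

By Theorem A, towers cannot be omitted from Theorem B, and the target in Theorem C cannot be arbitrary.

For a small poset-enriched category $B$, let $\mathrm{Sind}\,B$ and $\mathrm{Rci}\,B$ be its free completions under enriched sifted colimits and under reflexive coinserters.

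**Theorem D.** *The equivalence $\mathrm{Sind}\,B\simeq\mathrm{Ind}(\mathrm{Rci}\,B)$ can fail when $B$ has conical pullbacks. It holds when $B$ has pullbacks and subkernel pairs.*

### The method

Our resolutions resemble those in Adámek and Rosický's characterization of ordered varieties [AR, §§3–5]. There, objects are resolved by reflexive diagrams of finite coproducts of a generator, together with filtered colimits. Limits, namely subkernel pairs, supply the reflexive pairs that present quotients. Finiteness and effective projectivity therefore control all sifted colimits.

Theorems B–D carry out a similar resolution without coproducts, using limits to build substitutes for them. A simplicial resolution has infinitely many levels, however, and finite limits handle only finitely many at a time. Theorem A shows that this is a real obstruction.

## 2. Preliminaries

All ∞-categories are locally small, and all diagrams are small. We write $\mathcal S$ for spaces and $y:B\to\mathcal P(B)$ for the Yoneda embedding. We use the following standard facts.

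**(S1)** For a small ∞-category $K$, the following are equivalent:

* $K$ is sifted;
* $K$ is nonempty and every ∞-category of cospans $a\to\cdot\leftarrow b$ is weakly contractible;
* $\operatorname{colim}:\mathrm{Fun}(K,\mathcal S)\to\mathcal S$ preserves finite products.

Sifted ∞-categories are weakly contractible. Similarly, $K$ is filtered if and only if this colimit functor preserves finite limits [HTT, 5.3.3.3]. Hence both properties pass from the source to the target of a cofinal functor.

**(S2)** For small $B$, let $\mathcal R(B)\subseteq\mathcal P(B)$ be the closure of the representables under basic colimits. If $C$ is small with finite coproducts, then $1\in\mathcal R(C)$ [HTT, 5.5.8.14]. Applying the colimit-preserving extension of any $q:C\to B$ gives $\operatorname{colim}_C yq\in\mathcal R(B)$.

**(S3)** For $g:B\to\mathcal D$ and $W\in\mathcal P(B)$, the weighted colimit $W*g$ is an object corepresenting
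$$d\mapsto \mathrm{Map}(W,\mathrm{Map}_{\mathcal D}(g-,d)).$$
If $W=\operatorname{colim}_K yp$, then $W*g=\operatorname{colim}_K gp$. The displayed expression turns colimits in $W$ into limits.

Suppose $\mathcal D$ has basic colimits and $F$ preserves them. Then the weights $W$ for which $W*g$ exists and is preserved by $F$ are closed under basic colimits. In particular, they include $\mathcal R(B)$.

## 3. The indexing category

Let $O$ be a skeleton of the category of nonempty finite linear orders and strictly increasing maps. Define
$$\delta:O\to O,\qquad \delta T=\{0,1\}\times T,$$
with the lexicographic order, so that $\delta T$ consists of two consecutive copies of $T$. Put
$$J=\operatorname{colim}\big(O\xrightarrow{\delta}O\xrightarrow{\delta}O\to\cdots\big).$$
This is a countable ordinary category. Let $u_0,u_1:\{0\}\to\{0<1\}$ be the two maps, viewed at stage zero.

**Lemma 3.1.** *$J^{op}$ is sifted.*

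*Proof.* The category of spans $T\leftarrow S\to T'$ in $O$ is equivalent to a nonempty poset $P(T,T')$. Its elements are the nonempty subsets of $T\times T'$ that are graphs of strictly increasing partial maps.

Each span category of $J$ is a sequential colimit of posets $P(\delta^rT,\delta^rT')$. It therefore suffices to show, for all $T,T'$, that
$$P(T,T')\to P(\delta^rT,\delta^rT')$$
is null-homotopic for large $r$.

Write $\delta^rT=N\times T$ with $N=\{0,1\}^r$. The map sends $p$ to
$$Np=\{((i,t),(i,t')): i\in N,\ (t,t')\in p\}.$$
Choose $r$ so that there is a surjection $N\to T\times T'$, written $i\mapsto(t_i,t_i')$. Then
$$s=\{((i,t_i),(i,t'_i)):i\in N\}$$
belongs to $P(\delta^rT,\delta^rT')$. By surjectivity, $Np\cap s$ is nonempty for every $p$. The natural inclusions $Np\supseteq Np\cap s\subseteq s$ give the null-homotopy. ∎

This already gives a simple counterexample to (P), without finite limits.

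**Example 3.2.** Let $\mathrm{St}$ be the category of Stone spaces and continuous injections. Its opposite is the category of Boolean algebras and surjective homomorphisms.

Connected limits in $\mathrm{St}$ exist and are computed as for topological spaces, so $\mathrm{St}^{op}$ has sifted colimits. Every cosimplicial object of $\mathrm{St}$ is constant up to isomorphism, because $X^i\to X^0$ is injective and has a section. Thus every functor on $\mathrm{St}^{op}$ preserves geometric realizations.

The corepresentable functor $G(X)=\mathrm{St}(X,\varnothing)$ preserves filtered colimits, since a cofiltered limit of nonempty Stone spaces is nonempty.

The natural homeomorphisms $\delta T\times2^{\mathbb N}\cong T\times2^{\mathbb N}$ extend $T\mapsto T\times2^{\mathbb N}$ to a diagram $J\to\mathrm{St}$. All its values are nonempty. Its limit is empty, because $u_0$ and $u_1$ have disjoint images. So $G$ does not preserve this sifted colimit.

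## 4. Proof of Theorem A

Let $A_0$ be the category of finite semi-simplicial sets, that is, presheaves of sets on $O$ with finitely many elements in total. It has finite colimits and finite connected limits, computed pointwise.

For $X\in A_0$, let $|X|=\operatorname{colim}_{O^{op}}X\in\mathcal S$ be its homotopy type, and put
$$H(X)=C^*(|X|;k)\in\mathrm{Mod}_k .$$
This is naturally represented by the cellular cochain complex, which has $k^{X_q}$ in degree $q$.

**Lemma 4.1.** *$H:A_0^{op}\to\mathrm{Mod}_k$ preserves geometric realizations.*

*Proof.* Let $X^\bullet$ be a cosimplicial object of $A_0$. Its limit $X^{-1}$ is the equalizer of $X^0\rightrightarrows X^1$.

Every $X^i$ maps to $X^0$, and semi-simplicial maps preserve the dimensions of simplices. Hence $\dim X^i\le\dim X^0$ for all $i$. Filtering by cochain degree therefore gives a *finite* filtration of the augmented simplicial object $H(X^\bullet)$, with graded pieces $k^{X_q^\bullet}[-q]$.

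It remains to show the following. If $Y^\bullet$ is a cosimplicial finite set with limit $Y$, then the simplicial ring $R=k^{Y^\bullet}$ has $\pi_0R=k^Y$ and no higher homotopy groups.

The dual of $\pi_0R$ is the equalizer of $d^0,d^1:k[Y^0]\to k[Y^1]$. The two cofaces have a common retraction, so they are injective and $d^0x=d^1x'$ implies $x=x'$. The equalizer is therefore $k[Y]$.

For $i>0$ we use the familiar argument that Frobenius kills higher homotopy groups. Multiplication $R\times R\to R$ vanishes on $R\times0$ and on $0\times R$. So the induced homomorphism $\pi_iR\times\pi_iR\to\pi_iR$ is zero. Its composite with the diagonal is the identity, since $R$ is Boolean. Thus $\pi_iR=0$. ∎

Let $\Phi:\mathcal P(O)\to\mathcal P(O)$ be the colimit-preserving extension of $\delta$. Then $\Phi y\simeq y\delta$. Also $|\Phi X|\simeq|X|$ naturally in $X$, by composition of left Kan extensions.

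**Lemma 4.2.** *$\Phi$ restricts to an endofunctor of $A_0$ that preserves finite colimits and finite connected limits.*

*Proof.* Call a map $S\to\delta T$ *full* if its composite with the projection to $T$ is surjective. Every $S\to\delta T$ factors uniquely as a full map followed by $\delta(i)$, for some $i:T'\to T$.

Thus each component of the comma category $S\downarrow\delta$ has an initial object, and these initial objects are the full maps. The Kan extension formula becomes
$$(\Phi X)(S)=\coprod_{S\to\delta T\text{ full}}X(T).$$
A full map satisfies $\#T\le\#S\le2\,\#T$, so $\Phi$ preserves finite semi-simplicial sets. Finally, coproducts of sets commute with colimits and with connected limits. ∎

Put $B_0=A_0^{op}$ and
$$B=\operatorname{colim}\big(B_0\xrightarrow{\Phi}B_0\xrightarrow{\Phi}\cdots\big),\qquad \mathcal D=\mathrm{Ind}(B).$$
These are ordinary categories. Every diagram in $B$ indexed by a category with finitely many morphisms lifts to some stage. By Lemma 4.2, $B$ has finite limits and finite connected colimits, and each stage functor $\iota_m:B_0\to B$ preserves them.

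The equivalence $|\Phi-|\simeq|-|$ extends $|-|$ to $B^{op}$, and hence extends $H$ to $B$. Let
$$F:\mathcal D\to\mathrm{Mod}_k$$
be the extension of $H$ that preserves filtered colimits. Let $\top\in\mathcal D$ be the empty semi-simplicial set.

**Lemma 4.3.** *$\mathcal D$ has finite limits and all connected colimits. The object $\top$ is terminal, and every morphism out of $\top$ is invertible.*

*Proof.* Pairs of objects, parallel pairs and spans in $\mathrm{Ind}(B)$ are filtered colimits of diagrams of the same shape in $B$ [KS, §6.4]. Finite limits, coequalizers and pushouts can therefore be computed levelwise, and $B\to\mathcal D$ preserves them. In an ordinary category, connected colimits are generated by pushouts, coequalizers and filtered colimits.

The object $\top$ is terminal in $B$, hence in $\mathcal D$. A map from $\top$ to a filtered colimit $\operatorname{colim} b_i$ factors through some $b_i$. Only the empty semi-simplicial set maps to the empty one, so $b_j\cong\top$ whenever there is a map $i\to j$. Hence the colimit is $\top$. ∎

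**Proposition 4.4.** *$F$ preserves geometric realizations.*

*Proof.* Call a simplicial object of $\mathcal D$ *good* if $F$ preserves its colimit. Filtered colimits of good objects are good. Simplicial objects coming from a single stage $B_0$ are good, by Lemma 4.1 and because $B_0\to\mathcal D$ preserves coequalizers. We show that these generate all simplicial objects under filtered colimits.

Let $Z_\bullet$ be any simplicial object. Choose a map $b\to Z_0$ with $b=\iota_m b'\in B$. The degeneracies lift $Z_\bullet$ to the undercategory
$$b/\mathcal D\simeq\mathrm{Ind}(C),\qquad C=b/B.$$
The category $C$ is the sequential colimit of the categories $C_j=\Phi^jb'/B_0$. Each $C_j$ has an initial object and pushouts, hence all finite colimits, and the transition functors preserve them. In particular, $\mathrm{Ind}(C)$ is locally finitely presentable.

Work in $\mathrm{Ind}(C)$. The object $Z_\bullet$ is the sequential colimit of its skeleta. The $r$-skeleton is the left Kan extension of the restriction of $Z_\bullet$ to $\Delta_{\le r}^{op}$.

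The category $\mathrm{Fun}(\Delta_{\le r}^{op},\mathrm{Ind}(C))$ has a strong generator consisting of the finitely presentable diagrams
$$[i]\longmapsto\coprod_{\Delta([i],[l])}c\qquad(c\in C,\ l\le r).$$
These diagrams, and their iterated finite colimits, take values in $C$. So the restriction of $Z_\bullet$ is a filtered colimit of diagrams $Q:\Delta^{op}_{\le r}\to C$.

Since $\Delta_{\le r}$ has finitely many morphisms, each $Q$ lifts to some $C_j$. Left Kan extension to $\Delta^{op}$ is computed by finite colimits, so it commutes with $C_j\to\mathrm{Ind}(C)$. Hence the *entire* simplicial object $\mathrm{Lan}\,Q$ comes from a single stage.

Both $\mathrm{Lan}$ and $b/\mathcal D\to\mathcal D$ preserve filtered colimits. Thus every skeleton of $Z_\bullet$ is good, and so is $Z_\bullet$. ∎

**Proof of Theorem A(1).** The Yoneda embedding $O\to A_0$ induces a diagram $p:J^{op}\to\mathcal D$.

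The equalizer of $yu_0$ and $yu_1$ in $A_0$ is empty, so the coequalizer of $pu_0$ and $pu_1$ is $\top$. The vertex of any cocone on $p$ therefore receives a map from $\top$. By Lemma 4.3 this vertex is $\top$. Hence
$$F(\operatorname{colim}p)=F(\top)=0.$$

On the other hand, every $|p(j)|$ is contractible, so $Fp$ is the constant diagram with value $k$. Since $J$ is weakly contractible, $\operatorname{colim}Fp\simeq k\ne0$. ∎

**Proof of Theorem A(2).** Let $G:\mathrm{Mod}_k\to\mathrm{Mod}_k$ be the exact functor $Ge=\bigoplus_{\mathbb N}e$. Let $\mathcal C$ be the comma ∞-category of triples $(d,e,\alpha)$ with $d\in\mathcal D$, $e\in\mathrm{Mod}_k$ and $\alpha:Fd\to Ge$. Its mapping spaces are
$$\mathrm{Map}(d,d')\times_{\mathrm{Map}(Fd,Ge')}\mathrm{Map}(e,e').$$
By this formula, $\mathcal C$ has componentwise basic colimits, because $F$ preserves them. It has componentwise finite limits, because $G$ preserves them.

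Consider the diagram $j\mapsto(p(j),0,0)$. The vertex of every cocone has first component $\top$. Since $F\top=0$, the objects with this first component form a full subcategory equivalent to $\mathrm{Mod}_k$. The space of cocones with vertex $(\top,e,0)$ is, naturally in $e$,
$$\lim_j\Omega\,\mathrm{Map}(Fp(j),Ge)\simeq\Omega\,\mathrm{Map}(k,Ge).$$

A colimit would corepresent this functor of $e$. Then its $\pi_0$, which is $e\mapsto\bigoplus_{\mathbb N}\pi_1e$, would preserve products. It does not, because $\bigoplus_{\mathbb N}\prod_{\mathbb N}k\to\prod_{\mathbb N}\bigoplus_{\mathbb N}k$ is not surjective. ∎

## 5. Proof of Theorem B

We do not claim the next two lemmas as new, but include proofs.

**Lemma 5.1.** *A small weakly contractible ∞-category with pullbacks is cofiltered.*

*Proof.* We prove the dual statement, for $I$ with pushouts. For $x\to x'$, the functor $I_{x'/}\to I_{x/}$ has a left adjoint, so it is cofinal. For fixed $z$, the functor
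$$\Gamma(x)=\operatorname*{colim}_{(x\to i)\in I_{x/}}\mathrm{Map}(z,i)\simeq\operatorname*{colim}_{i\in I}\mathrm{Map}(x,i)\times\mathrm{Map}(z,i)$$
therefore inverts all morphisms. As $I$ is weakly contractible, each $\Gamma(x)$ is equivalent to $\operatorname{colim}_{I^{op}}\Gamma$. Interchanging the two colimits shows that this space is contractible.

This holds for all $z$, so $I_{x/}\to I$ is cofinal. The source has finite colimits and so is filtered. Apply (S1). ∎

**Lemma 5.2.** *A cofiltered quasi-category with countably many simplices receives a coinitial functor from $\mathbb N^{op}$.*

*Proof.* We prove the dual statement, for filtered $C$. Exhaust $C$ by finite simplicial subsets $L_0\subseteq L_1\subseteq\cdots$, choosing cocones $L_n^{\triangleright}\to C$ with image in $L_{n+1}$. Their vertices $c_n$ and the cocone edges $c_n\to c_{n+1}$ define a functor $\mathbb N\to C$.

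For each $x$, the space $\operatorname{colim}_n\mathrm{Map}(x,c_n)$ is nonempty. A map from a finite simplicial set to $\mathrm{Map}(x,c_n)$ involves only simplices of some $L_l$ with $l>n$. The cocone on $L_l$ makes its image in $\mathrm{Map}(x,c_l)$ null-homotopic. So this colimit is contractible, which proves cofinality. ∎

Call a quasi-category $I$ *interpolating* if, for every finite family $a=(a_1,\dots,a_r)$ of objects, with $r\ge0$, the ∞-category $I_{a/}$ of cocones is cofiltered. Equivalently, every map $S\star L\to I$ extends to $S\star\Delta^0\star L$, for each finite set $S$ and finite simplicial set $L$.

**Lemma 5.3.** *A small sifted quasi-category $I$ with pullbacks is a directed union of countable interpolating quasi-categories.*

*Proof.* Each $I_{a/}$ has pullbacks. Its homotopy type is $\operatorname{colim}_I\prod_i\mathrm{Map}(a_i,-)$, which is contractible by (S1). By Lemma 5.1, $I$ is interpolating.

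Being an interpolating quasi-category is an extension property with respect to countably many inclusions of finite simplicial sets, including the inner horns. Start with any countable simplicial subset of $I$, adjoin solutions to all its extension problems, and repeat $\omega$ times. The result is a countable interpolating quasi-category containing the given subset. ∎

**Proposition 5.4.** *If a small ∞-category $B$ has pullbacks and limits of towers, then every sifted colimit of representables lies in $\mathcal R(B)$.*

*Proof.* Let $W=\operatorname{colim}_K yp$ with $K$ sifted, and let $\pi:I=B_{/W}\to B$ be its category of elements.

The induced functor $K\to I$ is cofinal, because its colimit in $\mathcal P(I)\simeq\mathcal P(B)_{/W}$ is terminal. So $I$ is sifted. It has pullbacks, because its slices are slices of $B$. By Lemma 5.3, $W=\operatorname{colim}_I y\pi$ is a filtered colimit of presheaves $\operatorname{colim}_C yq$, where $C$ is countable and interpolating and $q:C\to B$. It suffices to treat one of these.

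Let $C'\subseteq\mathrm{Fun}(C,\mathcal S)^{op}$ be the full subcategory on finite products of corepresentable functors. It has finite coproducts, and the Yoneda functor $j:C\to C'$ is fully faithful. For $X=\prod_i\mathrm{Map}(a_i,-)$, the comma ∞-category $X\downarrow j$ is $C_{a/}$, which is countable and cofiltered. This has two consequences.

* Every $X\downarrow j$ is weakly contractible, so $j$ is cofinal.
* By Lemma 5.2, $B$ has limits indexed by every $X\downarrow j$. So $q$ has a pointwise right Kan extension $q':C'\to B$, and $q'j\simeq q$.

Therefore $\operatorname{colim}_C yq\simeq\operatorname{colim}_{C'}yq'$, which lies in $\mathcal R(B)$ by (S2). ∎

To prove Theorem B, note that every sifted diagram in $\mathcal D$ lies in a small full subcategory $B$ closed under pullbacks and limits of towers. Apply Proposition 5.4 and (S3). ∎

## 6. Proof of Theorem C

We use the following observation in a compactly generated ∞-category.

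**(∗)** Let $\mathcal V$ be a class of compact objects. If every map from a compact object to $W$ factors through a member of $\mathcal V$, then $W$ is a filtered colimit of members of $\mathcal V$.

Indeed, the members of $\mathcal V$ over $W$ form a filtered cofinal full subcategory of the compact objects over $W$.

Let $p:K\to\mathcal D$ be a sifted diagram. Choose a small full subcategory $B$ that contains its image and is closed under finite limits. Let $\tau$ denote $(n-1)$-truncation, and let $\mathcal P'(B)$ be the compactly generated ∞-category of $(n-1)$-truncated presheaves.

Weighted colimits in $n$-categories depend only on the truncation of the weight. By (S3), it therefore suffices to express
$$W=\tau\operatorname{colim}_K yp$$
as a filtered colimit of objects $V_X=\tau|yX_\bullet|$, with $X_\bullet$ a simplicial object of $B$.

The totalization of a cosimplicial $(n-1)$-truncated space equals its $n$-th partial totalization, which is a finite limit. Hence
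$$\mathrm{Tot}\text{ commutes with filtered colimits of cosimplicial }(n-1)\text{-truncated spaces.}\tag{1}$$
In particular, each $V_X$ is compact in $\mathcal P'(B)$. We verify the hypothesis of (∗).

A map from a compact object to $W$ factors through $\tau U$, where $U=\operatorname{colim}_L yp$ for a finite simplicial subset $L\subseteq K$. The Bousfield–Kan formula [Sh, §12] gives
$$U=|U_\bullet|,\qquad U_i=\coprod_{\sigma\in L_i}yp(\sigma(0)).$$
Each $U_i$ is a finite coproduct of representables.

Let $\mathcal A=\mathrm{Ind}(B^{op})$, identified with the finite-limit-preserving functors $B\to\mathcal S$. For a presheaf $P$, put $P^\vee=\mathrm{Map}(P,y-)\in\mathcal A$. Define
$$\widehat W:\mathcal A\to\mathcal S,\qquad \widehat W(T)=\tau\operatorname{colim}_K Tp.$$
This functor preserves filtered colimits. There is a natural map
$$\widehat W(P^\vee)\to\mathrm{Map}(P,W).\tag{2}$$
It is an equivalence for representable $P$. It is also an equivalence for finite coproducts of representables, because $K$ is sifted and $\tau$ preserves finite products.

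The ∞-category $\mathrm{Fun}(\Delta,\mathcal A)$ is compactly generated by the objects
$$[i]\longmapsto\coprod_{\Delta([l],[i])}(yb)^\vee .$$
These objects and their iterated finite colimits lie levelwise in $B^{op}$, since $B$ has finite limits. So $U_\bullet^\vee$ is a filtered colimit of objects $(yX^\alpha_\bullet)^\vee$, with $X^\alpha_\bullet$ simplicial in $B$.

By Yoneda, $\mathrm{Map}((yb)^\vee,P^\vee)\simeq\mathrm{Map}(P,yb)$ naturally. The colimit cocone therefore comes from a cone of maps $U_\bullet\to yX^\alpha_\bullet$. By (1) and (2), these maps induce an equivalence
$$\operatorname*{colim}_\alpha\mathrm{Map}(|yX^\alpha_\bullet|,W)\simeq\operatorname*{colim}_\alpha\mathrm{Tot}\,\widehat W\big((yX^\alpha_\bullet)^\vee\big)\simeq\mathrm{Tot}\,\widehat W(U_\bullet^\vee)\simeq\mathrm{Map}(U,W).$$
Thus $\tau U\to W$ factors through some $V_{X^\alpha}$, as required. ∎

## 7. Proof of Theorem D

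In this section everything is enriched over posets. A weight $W:B^{op}\to\mathbf{Pos}$ is *sifted* if $W$-weighted colimits commute with finite products in $\mathbf{Pos}$. The sifted weights form $\mathrm{Sind}\,B$. They are closed under filtered colimits and reflexive coinserters [AR, §5]. The closure of the representables under reflexive coinserters is $\mathrm{Rci}\,B$. A *subkernel pair* of $f$ is a universal pair $s,t$ with $fs\le ft$.

**The counterexample.** Let $B$ have one object, with ordered endomorphism group $(\mathbb Z,+,\le)$. All morphisms are invertible, so $B$ has conical pullbacks.

A functor $B\to\mathbf{Pos}$ is a poset with an automorphism $t\ge\mathrm{id}$. Its colimit weighted by the terminal weight is the poset reflection of the preorder
$$x\preceq x'\iff x\le t^mx'\text{ for some }m\in\mathbb Z.$$
A witness $m$ can always be increased, so this construction preserves finite products. Thus the terminal weight is sifted. It is not representable.

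On the other hand, every reflexive pair in $B$ has equal components, and every filtered diagram in $B$ consists of isomorphisms. So $\mathrm{Ind}(\mathrm{Rci}\,B)$ contains only representables.

**The positive statement.** We adapt Chen's concatenation of spans [Ch, §§2–3], using subkernel pairs to handle inequalities.

Objects of $\mathrm{Rci}\,B$ are finitely presentable presheaves, so $\mathrm{Ind}(\mathrm{Rci}\,B)$ is a full subcategory of $\mathrm{Sind}\,B$. Let $W$ be sifted. By (∗), it suffices to factor every map $U\to W$ through a reflexive coinserter of representables, where $U$ is presented by finitely many generators and inequalities.

Write $wf$ for $W(f)(w)$. By siftedness, $W$ is nonempty, and for all $x,c$ the map
$$\int^e W(e)\times B(x,e)\times B(c,e)\to W(x)\times W(c),\qquad(w,u,v)\mapsto(wu,wv)\tag{3}$$
is an isomorphism of posets. By surjectivity, the images of the generators of $U$ are restrictions of a single element $w\in W(c)$. The relations of $U$ then give finitely many pairs $f,g:x\to c$ with $wf\le wg$.

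It suffices to find a reflexive pair $s,t:h\to c$, with $ws\le wt$, through which each pair $(f,g)$ jointly factors. For then $U\to W$ factors through the coinserter of $ys$ and $yt$.

Fix one pair $(f,g)$. For triples in (3) at objects $e$ and $e'$, write
$$(z,u,v)\lhd(z',u',v')$$
if there is a span $e\xleftarrow{s}h\xrightarrow{t}e'$ with $zs\le z't$ through which both $(u,u')$ and $(v,v')$ factor. This relation has three properties.

* It is transitive, by composing spans using pullbacks.
* It holds in both directions for the coend identifications $(z\varphi,u,v)\sim(z,\varphi u,\varphi v)$. Use the spans $(\mathrm{id},\varphi)$ and $(\varphi,\mathrm{id})$.
* It holds for componentwise inequalities at a fixed object $e$. Use the subkernel pair of $\mathrm{id}_e$.

So $\lhd$ contains the preorder defining the coend. Since (3) reflects order, $(w,f,\mathrm{id})\lhd(w,g,\mathrm{id})$. A witnessing span is a reflexive pair with $ws\le wt$ through which $(f,g)$ factors.

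Finally, the composite span of two reflexive pairs on $c$ is reflexive, and both pairs factor through it. It also inherits the inequality $ws\le wt$. Composing the finitely many witnesses gives the required pair. ∎
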